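\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\pl}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}
{\large\bf Waiting Times and the Formation of Physical Vacuum Boundaries\\ for the Compressible Euler Equations with Damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the one-dimensional isentropic Euler equations with or without damping, and smooth data whose sound speed vanishes linearly at the vacuum, we determine when Liu's waiting time scenario takes place. In this scenario the boundary stays at rest for a finite time, then becomes a physical vacuum boundary and starts to move, with no shock. For every $\ga>1$, a necessary and sufficient condition is obtained, outside exceptional cases which are described. For generic data the condition, the waiting time and the initial acceleration of the boundary are given by two ordinary differential equations involving only two derivatives of the data at the boundary. The scenario occurs for an open set of data of finite mass. For another open set of data the gradient blows up inside the gas before the waiting time ends. The proof uses a blow-up of the boundary point in characteristic coordinates, a positivity argument for the Jacobian, and a Goursat problem for a quasilinear wave equation in non-integer dimension.
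\end{abstract}

\section{Introduction}
This paper describes how a physical vacuum boundary is created from smooth data in the flow of an isentropic gas with friction:
\begin{equation}\label{euler}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p(\rho))_x=-\nu\rho u,\qquad p(\rho)=\rho^\ga .
\end{equation}
Here $\rho$ and $u$ are the density and the velocity, $\ga>1$, and $\nu\ge0$ is the damping coefficient. We write
$$c=\sqrt{p'(\rho)},\qquad \al=\frac1{\ga-1},\qquad \beta=\al+\frac12 .$$
A vacuum boundary $x=X(t)$ is {\it physical} if $0<|\pl_xc^2|<\infty$ on it. The pressure then accelerates the boundary, since $X''+\nu X'=-\al\,\pl_xc^2$.

We consider data which are not of this type. Near the origin the gas occupies $x>0$, and
\begin{equation}\label{data}
u_0,\ c_0\in C^\infty([0,1]),\qquad c_0(0)=0,\qquad \sigma:=c_0'(0)>0,\qquad u_0(0)=0 .
\end{equation}
The last condition is a normalization, because \eqref{euler} is invariant under passing to a frame with velocity $Ve^{-\nu t}$. If $\nu=0$ we also assume $u_0'(0)<2\al\sigma$; otherwise the waiting time defined below is infinite. For such data there is a local smooth solution \cite{MUK,LY1}, and its boundary does not move.

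Under Darcy's law, \eqref{euler} reduces to the porous media equation. For that equation, data like \eqref{data} give an interface which waits for a finite time and then moves with a nonzero slope of $\rho^{\ga-1}$ \cite{ACK,ACV}. Guided by this analogy, Liu \cite{Liu} and Liu and Yang \cite{LY1,LY2} proposed a picture of the vacuum boundary of \eqref{euler} with two parts; see also \cite{JM2}.
\begin{enumerate}
\item A smooth vacuum boundary waits for a finite time and then becomes physical.
\item A flow of finite mass with a physical vacuum boundary approaches the Barenblatt solution.
\end{enumerate}
The second part was proved for small perturbations by Luo and Zeng \cite{LZ}, and in two and three dimensions by Zeng \cite{Z}. These works, like the local theory \cite{CS,JM1,IT}, start from a boundary that is already physical. The first part is the reason for regarding that condition as the natural one, and much less is known about it. For $\nu=0$ and $1<\ga<3$, Jang, Liu and Masmoudi \cite{JLM1} constructed self-similar solutions which wait and then become physical. In \cite{JLM2} they constructed smooth solutions whose gradient blows up at the vacuum. To our knowledge, the transition to a physical vacuum has not been proved for an open set of smooth data, nor for any data when $\nu>0$.

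We give a necessary and sufficient condition for the transition to occur without shocks. It is simplest for a gas initially at rest. If $c_0''(0)<0$, the boundary waits until an explicit time $T$, then becomes physical and moves off with an explicit finite acceleration. If $c_0''(0)>0$, the gradient blows up inside the gas before $T$, so the shock-free form of the conjecture is false for these data. No smallness is assumed.

The difficulty is that neither local theory reaches the transition. At time $T$ the velocity gradient is infinite at the boundary, so the smooth theory stops. The state at that time is not admissible for the physical vacuum theory either, since $u$ behaves like $\sqrt x$. We therefore do not use time as the evolution variable. In characteristic coordinates, \eqref{euler} becomes a closed semilinear system for the time and the sound speed. After a blow-up of the boundary point, this system has a global solution which converges exponentially. The limit is a smooth characteristic $\Gamma$ issuing from the point $(t,x)=(T,0)$. Whether characteristics cross in front of $\Gamma$ is decided by a positivity argument which runs forward along one family and backward along the other. Behind $\Gamma$ we use $u$ and $c$ as coordinates. The problem then becomes a Goursat problem for a radial quasilinear wave equation in dimension $2\al+2$, whose axis is the physical vacuum boundary.

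We close by recording the origin of the tools. Characteristic and hodograph coordinates, and the polynomial solutions of the Euler--Poisson--Darboux equation, are classical \cite{CF}. The hodograph method was used at a moving shoreline by Carrier and Greenspan \cite{CG}. The view of a physical vacuum boundary as the center of a radial wave equation is used by Makino \cite{Ma}. The reduction of a characteristic problem to a Cauchy problem follows Rendall \cite{Re}. For $\nu=0$, the leading terms of our solutions behind $\Gamma$ are self-similar flows of the kind studied in \cite{JLM1}; see also \cite{Kim} for self-similar flows with a physical vacuum.

\section{Reformulation of the problem and main results}

\subsection{Characteristic variables}
Inside the gas, \eqref{euler} reads
$$\big(\pl_t+(u\pm c)\pl_x\big)(u\pm2\al c)=-\nu u .$$
Label the {\it incoming} characteristics (speed $u-c$) by their initial position $\xi$, and the {\it outgoing} ones (speed $u+c$) by their initial position $\zeta$. For $0<\zeta\le\xi$ the equations become
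\begin{equation}\label{char}
\begin{aligned}
x_\xi&=(u+c)t_\xi,&\qquad (e^{\nu t}u)_\xi&=-2\al e^{\nu t}c_\xi,\\
x_\zeta&=(u-c)t_\zeta,& (e^{\nu t}u)_\zeta&=2\al e^{\nu t}c_\zeta .
\end{aligned}
\end{equation}
The integrability conditions for $x$ and $u$ form a closed system:
\begin{equation}\label{wm}
t_{\xi\zeta}=-\frac\beta c\,(c_\xi t_\zeta+c_\zeta t_\xi),\qquad
c_{\xi\zeta}=-\frac\nu2\,(c_\xi t_\zeta+c_\zeta t_\xi).
\end{equation}
Conversely, a solution of \eqref{wm} determines $u$ and $x$ through \eqref{char}. It gives a solution of \eqref{euler} wherever $t_\xi>0>t_\zeta$, and there
\begin{equation}\label{slopes}
(u-2\al c)_x=-\frac{2\al c_\xi}{c\,t_\xi},\qquad (u+2\al c)_x=-\frac{2\al c_\zeta}{c\,t_\zeta}.
\end{equation}

We blow up the corner $\xi=\zeta=0$ by setting $r=\xi$ and $s=\log(\xi/\zeta)$. Then $\xi\pl_\xi=\pl_s+r\pl_r$ and $\zeta\pl_\zeta=-\pl_s$. Let
$$\chi=\frac c\xi,\quad P=\xi t_\xi,\quad Q=-\zeta t_\zeta,\quad A=c_\xi,\quad B=\frac\zeta\xi c_\zeta,\quad W=AQ-BP .$$
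System \eqref{wm} becomes
\begin{equation}\label{sys}
\begin{gathered}
t_s=Q,\qquad \chi_s=-B,\qquad P_s=-\beta W/\chi,\qquad A_s=-\nu W/2,\\
(\pl_s+r\pl_r)Q=-\beta W/\chi,\qquad (\pl_s+r\pl_r)B=-B+\nu W/2 .
\end{gathered}
\end{equation}
The data at $s=0$ are smooth up to $r=0$:
\begin{equation}\label{sysdata}
t=0,\quad \chi=\frac{c_0(r)}r,\quad P=Q=\frac r{2c_0(r)},\quad A=\frac{c_0'}2-\frac{u_0'}{4\al},\quad B=\frac{c_0'}2+\frac{u_0'}{4\al}.
\end{equation}
By \eqref{sys}, the quantities $P-Q-rt_r$ and $A+B-\chi-r\chi_r$ are independent of $s$, and they vanish at $s=0$. Hence a solution of \eqref{sys}--\eqref{sysdata} solves \eqref{wm}. The functions $u$ and $x$ are recovered from
\begin{equation}\label{ux}
(e^{\nu t}u)_s=-2\al e^{\nu t}rB,\qquad x_s=(u-r\chi)Q,\qquad (u,x)|_{s=0}=(u_0(r),r).
\end{equation}

\subsection{Ansatz}
On $r=0$, system \eqref{sys} is a system of ordinary differential equations. To solve it, let $\ell(t)$ satisfy
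\begin{equation}\label{ell}
\ell''+\nu\ell'=-2\al\sigma^2\ell^{-\ga},\qquad \ell(0)=1,\quad \ell'(0)=u_0'(0).
\end{equation}
This is the stretching factor of the particle flow at the boundary. Its energy
$$\mathcal E(t)=\tfrac12\ell'^2-2\al^2\sigma^2\ell^{1-\ga}$$
satisfies $\mathcal E'=-\nu\ell'^2$. We show in the Appendix that $\ell$ reaches zero at a finite time $T$, the {\it waiting time}, and that for some $\varepsilon>0$, as $t\uparrow T$,
\begin{equation}\label{ellas}
\ell'=-2\al\sigma\ell^{\frac{1-\ga}2}\big(1+O(\ell^\varepsilon)\big),\qquad
\ell^{\frac{\ga+1}2}=2\beta\sigma(T-t)\big(1+O(\ell^\varepsilon)\big).
\end{equation}
If $\ga<3$, the limit
$$E:=\lim_{t\uparrow T}\mathcal E(t)$$
is finite.

Define $s(t)=2\sigma\int_0^t\ell^{-(\ga+1)/2}$, which maps $[0,T)$ onto $[0,\infty)$. Direct differentiation shows that the solution of \eqref{sys}--\eqref{sysdata} on $r=0$ is $t=t(s)$ together with
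\begin{equation}\label{ansatz}
P=Q=\frac{\ell^{\frac{\ga+1}2}}{2\sigma},\quad \chi=\sigma e^{-\frac s2}\ell^{\frac{1-\ga}2},\quad
A=\frac\chi2-\frac{e^{-\frac s2}\ell'}{4\al},\quad B=\frac\chi2+\frac{e^{-\frac s2}\ell'}{4\al}.
\end{equation}
By \eqref{ellas}, $d\log\ell/ds=-\al+O(\ell^\varepsilon)$, so $e^{\al s}\ell$ has a positive limit. Thus there are $\chi_*,Q_*>0$ such that, on $r=0$,
\begin{equation}\label{limits}
\chi,A\to\chi_*,\quad B\to0,\quad e^{\beta s}Q\to Q_*\quad\text{as }s\to\infty,\qquad\text{and}\qquad e^sAB=-\frac{\mathcal E}{8\al^2}.
\end{equation}

\subsection{Main results}
Fix $\theta$ with $0<\theta<\min\{1,\beta\}$, and with $\theta>\beta/2$ if $\beta\le1$. Write $V=(t,\chi,P,A)$.

\begin{thm}\label{thm1}
There is $r_0>0$ such that \eqref{sys}--\eqref{sysdata} has a unique smooth solution on $[0,r_0]\times[0,\infty)$, with $\chi$ bounded below by a positive constant. There is $V^\infty\in C^\infty([0,r_0])$ such that for all $j\ge0$,
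\begin{equation}\label{decay}
|\pl_r^j(Q,B)|+|\pl_r^j(V-V^\infty)|\le C_je^{-\theta s}.
\end{equation}
If $u_0$ and $c_0$ are analytic at $0$, so is $V^\infty$.
\end{thm}

We denote the first component of $V^\infty$ by $\cT$. Thus $\cT(0)=T$, and $\cT(\xi)$ is the limit, as $\zeta\to0$, of the time at which the characteristics from $\xi$ and $\zeta$ meet. We call the data {\it of finite type} if
\begin{equation}\label{type}
\cT(\xi)=T+k\xi^n+O(\xi^{n+1})\qquad\text{for some }n\ge1,\ k\neq0,
\end{equation}
or if $\cT\equiv T$ near $0$, in which case we put $k=0$. Analytic data are always of finite type.

A {\it shock-free solution} is a weak solution of \eqref{euler} with the given data, defined in a neighborhood of the segment $[0,T]\times\{0\}$ in $[0,\infty)\times\mathbb R$, such that $\rho$ is continuous and $(\rho,u)$ is locally Lipschitz in $\{\rho>0\}$.

\begin{thm}\label{thm2}
Let the data \eqref{data} be of finite type, and assume $E\ne0$ if $\ga<3$. A shock-free solution exists if and only if
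\begin{equation}\label{crit}
k>0,\qquad\text{and, if }\ga<3,\quad E<0 .
\end{equation}
{\rm(i)} If \eqref{crit} holds, there are $\delta>0$ and a shock-free solution, with the gas in $\{x>X(t)\}$, which has the following properties.
\begin{itemize}
\item For $0\le t\le T$, $X(t)=0$. For $t<T$, $(u,c)$ is smooth up to the boundary, and $c$ vanishes there linearly.
\item For $T<t<T+\delta$, $(u,c^2)$ is smooth up to the boundary, and the boundary is physical. For some $K>0$, as $t\downarrow T$,
\begin{equation}\label{onset}
X'(t)\sim-K(t-T)^{\frac1n},\qquad \pl_xc^2(t,X(t))\sim\frac K{\al n}(t-T)^{\frac1n-1}.
\end{equation}
\item Inside the gas the solution is smooth, except possibly on one outgoing characteristic $\Gamma$ issuing from $(T,0)$.
\end{itemize}
{\rm(ii)} If \eqref{crit} fails and $k\ne0$, the gradient of the classical solution blows up at points of positive density arbitrarily close to $(T,0)$.
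\end{thm}

For generic data the criterion is explicit. Let $m(t)$ solve the linear equation
\begin{equation}\label{m}
m''+\nu m'-2(2\al+3)\sigma^2\ell^{-\ga-1}m=-6\al\sigma c_0''(0)\ell^{-\ga},\qquad m(0)=0,\quad m'(0)=u_0''(0).
\end{equation}

\begin{thm}\label{thm3}
The limit $M=\lim_{t\uparrow T}\ell^{\ga-1}m$ exists, and $\cT'(0)$ is a positive multiple of $M$. Moreover
$$M=M_1u_0''(0)-M_2c_0''(0),$$
where $M_1,M_2>0$ depend only on $\ga,\nu,\sigma$ and $u_0'(0)$.

{\rm(i)} Suppose $M>0$, and $E<0$ if $\ga<3$. Then Theorem \ref{thm2}{\rm(i)} holds with $n=1$. With
$$g=\frac{2\al^2(2\al+3)\,\sigma^2}{(\al+1)\,M}$$
we have, as $t\downarrow T$ and $x\downarrow0$,
$$X(t)\sim-\frac g2(t-T)^2,\qquad \pl_xc^2(t,X(t))\to\frac g\al,\qquad c^2(T,x)\sim\frac{g\,x}{\al(2\al+3)} .$$

{\rm(ii)} If $M<0$, the gradient blows up inside the gas at times strictly less than $T$.
\end{thm}

Since $\mathcal E$ is nonincreasing, $E<0$ whenever $|u_0'(0)|<2\al\sigma$. For a gas at rest, the outcome is therefore decided by the sign of $c_0''(0)$, as stated in the Introduction.

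\begin{cor}\label{cor}
Consider smooth data on $[0,1]$, with $c_0$ positive inside and vanishing linearly at both ends, and with vacuum outside. For every $\ga>1$ and $\nu\ge0$, a nonempty $C^\infty$-open set of such data has the following property. The solution is shock-free on the whole line until a time later than $T$, and its left boundary behaves as in Theorem \ref{thm3}{\rm(i)}.
\end{cor}

\begin{rmk}\rm
For $\nu=0$ and $u_0'(0)=0$, one finds $T=\frac1{2\sigma}\int_0^1\lambda^{\beta-1}(1-\lambda)^{-1/2}d\lambda$. Dropping $\ell''$ from \eqref{ell} gives $T=\nu/(2\al(\ga+1)\sigma^2)$, which is the porous media waiting time of \cite{ACK}. For $\ga=3$ and $\nu=0$ the characteristics are straight lines and $\cT(\xi)=\xi/(c_0-u_0)(\xi)$, so every order $n$ occurs.
\end{rmk}

\begin{rmk}\rm
The results are one-dimensional and extend a short time past $T$. We do not construct the solution with shocks when \eqref{crit} fails. The case $E=0$ with $\ga<3$, and smooth data of infinite type, are left open. By Theorem \ref{thm3}, the data which are covered contain all those with $M\neq0$ and, if $\ga<3$, $E\neq0$.
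\end{rmk}

\section{Proof of Theorem \ref{thm1}}
Put $Y=(Q,B)$. System \eqref{sys} has the form
\begin{equation}\label{abs}
(\pl_s+r\pl_r)Y=\mathsf M(V)Y,\qquad V_s=\mathsf K(V)Y,\qquad
\mathsf M=\begin{pmatrix}-\beta A/\chi&\beta P/\chi\\ \nu A/2&-1-\nu P/2\end{pmatrix},
\end{equation}
where $\mathsf K$ is analytic for $\chi\ne0$. The characteristic of the first equation through $(r,s)$ is $s'\mapsto(re^{s'-s},s')$, which stays in $[0,r]$ for $s'\le s$. Picard iteration along characteristics therefore gives a unique smooth local solution on $[0,r_0]$. It continues as long as it stays in a compact subset of $\{\chi>0\}$.

By \eqref{limits}, on $r=0$ we have $Y\to0$ and $V\to V_*=(T,\chi_*,0,\chi_*)$. The matrix $\mathsf M(V_*)$ is triangular, with eigenvalues $-\beta$ and $-1$. Fix $\theta'\in(\theta,\min\{1,\beta\})$, and use the norm $|Y|=|Q|+\epsilon|B|$ with $\epsilon$ small. Then there is a ball $\mathcal B$ around $V_*$ such that solutions of $Y'=\mathsf M(V(s))Y$ decay at the rate $\theta'$ whenever $V(s)\in\mathcal B$.

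Choose $s_0$ large and then $r_0$ small. By Gronwall's inequality the solution exists on $[0,r_0]\times[0,s_0]$ and is within $O(r_0)$ of \eqref{ansatz}. Hence $|Y|+|V-V_*|\le\epsilon_0$ at $s=s_0$, with $\epsilon_0$ as small as we wish. As long as $V\in\mathcal B$, \eqref{abs} gives
$$|Y|\le\epsilon_0e^{-\theta'(s-s_0)},\qquad |V-V_*|\le C\epsilon_0 .$$
So $V$ never leaves $\mathcal B$, the solution is global, and \eqref{decay} holds for $j=0$.

Assume \eqref{decay} for derivatives of order less than $j$. Let $y_j(s)=\sup_r|\pl_r^jY|$ and $v_j(s)=\sup_r|\pl_r^jV|$. The commutator of $\pl_r^j$ with $r\pl_r$ adds $j\,\pl_r^jY$ to the left side of \eqref{abs}, which only improves the decay. Every other new term contains a derivative of $Y$ of order less than $j$. Thus, for $s\ge s_0$,
\begin{align*}
y_j(s)&\le Ce^{-\theta's}+C\int_{s_0}^se^{-\theta'(s-s')}e^{-\theta s'}(1+v_j(s'))\,ds',\\
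v_j(s)&\le C+C\int_{s_0}^s\big(y_j(s')+e^{-\theta s'}(1+v_j(s'))\big)\,ds'.
\end{align*}
Insert the first inequality into the second. Gronwall's inequality shows that $v_j$ is bounded, and then $y_j\le Ce^{-\theta s}$. Integrating $\pl_r^jV_s$ in $s$ gives \eqref{decay}.

For analytic data, the argument for $j=0$ applies to holomorphic functions on the disc $|r|<r_0$, because the characteristics preserve the disc. So $V^\infty$ is a uniform limit of holomorphic functions. $\Box$

\section{Proof of Theorem \ref{thm2}}
We first decide whether characteristics cross in the region $\zeta>0$. We then construct the solution behind the limiting characteristic $\zeta=0$, and finally prove the necessity of \eqref{crit}.

\subsection{Preliminaries}
By \eqref{ux} and \eqref{decay}, $u$ and $x$ are $O(r)$, and they converge with all $r$-derivatives as $s\to\infty$. On $r=0$ we have $x_s=0$, $x_r=2\chi Q>0$ and $t_s=Q>0$. So $(r,s)\mapsto(t,x)$ is a local diffeomorphism along $r=0$. Near $[0,T)\times\{0\}$ the solution is thus smooth up to the boundary $x=0$, where $c$ vanishes linearly.

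The limit $s\to\infty$ defines a smooth curve $\Gamma$, parametrized by $\xi$, on which $t=\cT(\xi)$. Passing to the limit in \eqref{char} gives
\begin{equation}\label{Gamma}
dx=(u+c)\,dt,\qquad du+2\al\,dc=-\nu u\,dt\qquad\text{along }\Gamma .
\end{equation}
On $\Gamma$ we have $c=\chi_*\xi+O(\xi^2)$ and $u=-2\al\chi_*\xi+O(\xi^2)$.

Below, $s_1$ is chosen large, and then $\xi_0$ is chosen small depending on $s_1$. The constants $C$ depend on neither. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$. For $s\le s_1$ and $\xi\le\xi_0$ we have $t_\xi>0>t_\zeta$, by \eqref{ansatz} and continuity. In the remaining region
$$\cR=\{0<\zeta\le\xi e^{-s_1},\ \xi\le\xi_0\},$$
estimate \eqref{decay} and the identity $P=Q+rt_r$ give
\begin{equation}\label{basic}
c\asymp\xi,\qquad c_\xi\asymp1,\qquad t_\xi=\cT'(\xi)+O(\xi^{-1}e^{-\theta s}),\qquad |c_\zeta|\le Ce^{(1-\theta)s}.
\end{equation}
Set
$$I=c^\beta t_\xi,\qquad J=-c^\beta t_\zeta,\qquad Z=e^{\nu t/2}c_\zeta .$$
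By \eqref{wm},
\begin{equation}\label{transport}
I_\zeta=\beta\frac{c_\xi}c\,J,\qquad J_\xi=\beta\frac{c_\zeta}c\,I,\qquad Z_\xi=\frac\nu2e^{\nu t/2}\frac{c_\xi}{c^\beta}\,J .
\end{equation}
As $\zeta\to0$, $I$ tends to $I_0(\xi):=c^\beta|_\Gamma\,\cT'(\xi)$. We have $J=\zeta^{\beta-1}\chi^\beta e^{\beta s}Q$ and $c_\zeta=e^sB$. So \eqref{limits} and $\mathcal E\le\mathcal E(0)$ give
\begin{equation}\label{line}
J\asymp\zeta^{\beta-1},\qquad c_\zeta\ge-C\qquad\text{on }s=s_1 .
\end{equation}

\begin{lem}\label{lem1}
Let $\ga<3$, that is, $\beta>1$, and let $b_*=-E/(8\al^2\chi_*)$. Then $J$ is bounded in $\cR$, and $\sup_\cR|c_\zeta-b_*|$ can be made arbitrarily small by the choice of $s_1$ and $\xi_0$.
\end{lem}
{\bf Proof.} Fix $\zeta$, use $s$ as the variable along this characteristic, and put $q=e^sQ$. By \eqref{sys},
$$\frac{dq}{ds}=-\Big(\frac{\beta A}\chi-1\Big)q+\frac{\beta P}\chi c_\zeta,\qquad \frac{dc_\zeta}{ds}=\frac\nu2(Aq-Pc_\zeta).$$
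In $\cR$ we have $\beta A/\chi-1\ge(\beta-1)/2$. Also $|P|\le C(e^{-\theta s}+\xi)$ and $\xi=\zeta e^s$, so $\int|P|\,ds\le\epsilon_1:=C(e^{-\theta s_1}+\xi_0)$. Therefore
$$\sup|q|+\int|q|\,ds+\sup|c_\zeta-c_\zeta(s_1)|\le C|q(s_1)|+C\epsilon_1\sup|c_\zeta| .$$
By \eqref{limits}, $q(s_1)$ is small and $c_\zeta(s_1)$ is close to $b_*$. This proves the claim on $c_\zeta$ and bounds $q$. Finally, $J=c^\beta q/\xi$ is bounded because $\beta>1$. $\Box$

\subsection{The solution in front of $\Gamma$}
In this subsection and the next two we assume \eqref{crit}. Then $\cT'>0$ on $(0,\xi_0]$.

\begin{lem}\label{lem2}
In $\cR$ we have $J>0$ and $I\ge I_0>0$. Moreover, $Z/J$ is bounded on the part of $\cR$ where $\xi\ge\xi_1$, for each $\xi_1>0$.
\end{lem}
{\bf Proof.} By \eqref{transport},
\begin{equation}\label{volt}
I=I_0(\xi)+\int_0^\zeta\beta\frac{c_\xi}cJ\,d\zeta',\qquad J=J|_{s=s_1}+\int_{\zeta e^{s_1}}^\xi\beta\frac{c_\zeta}cI\,d\xi' .
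\end{equation}
So the bound for $I$ follows once $J>0$.

{\it Case 1: $\beta>1$.} Here $b_*>0$, so $c_\zeta\asymp1$ by Lemma \ref{lem1}. Substitute the first identity of \eqref{volt} into the second. This gives $J=J^0+\mathcal KJ$, where $J^0>0$ is bounded and $\mathcal K$ is an integral operator with a positive kernel. By \eqref{basic},
$$|\mathcal KJ|\le C\sup_\cR|J|\int_{\zeta e^{s_1}}^\xi\frac{\zeta}{\xi'^2}\,d\xi'\le Ce^{-s_1}\sup_\cR|J| .$$
Since $J$ is bounded, $J=\sum_{i\ge0}\mathcal K^iJ^0\ge J^0>0$ for large $s_1$. In this case $Z/J>0$.

{\it Case 2: $\beta\le1$.} Fix $\zeta$ and increase $\xi$ from $\zeta e^{s_1}$. As long as $J>0$, the function $Z$ is nondecreasing, so $c_\zeta\ge-C$ by \eqref{line}. Using \eqref{basic} and $0\le\cT'\le C$, we get
$$J_\xi=\beta c^{\beta-1}c_\zeta t_\xi\ge-C\xi^{\beta-1}-C\xi^{\beta-2}e^{(1-2\theta)s}.$$
Integrate, with $\xi=\zeta e^s$. Since $\xi^\beta\le\xi_0\zeta^{\beta-1}$ and $2\theta>\beta$,
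$$J\ge\big(C^{-1}-C\xi_0-Ce^{-(2\theta-\beta)s_1}\big)\zeta^{\beta-1}\ge\tfrac12C^{-1}\zeta^{\beta-1}.$$
Hence $J$ never vanishes, and $Z/J\ge-C$.

It remains to bound $Z/J$ from above for small $\zeta$. By \eqref{transport},
$$\Big(\frac ZJ\Big)_\xi=\frac\nu2e^{\nu t/2}\frac{c_\xi}{c^\beta}-\beta e^{-\nu t/2}\frac Ic\Big(\frac ZJ\Big)^2 .$$
For $\xi\ge\xi_1/2$ the first term is bounded, and the coefficient of the square is bounded away from zero because $I\ge I_0$. A solution of such a Riccati inequality is bounded above for $\xi\ge\xi_1$, whatever its value at $\xi_1/2$. $\Box$

\medskip
Thus $t_\xi>0>t_\zeta$ for all $0<\zeta\le\xi\le\xi_0$. For fixed $\xi$, the time $t$ increases from $0$ to $\cT(\xi)$ as $\zeta$ decreases from $\xi$ to $0$. A level set $\{t=t_1\}$ is therefore a graph over the interval $\{\xi:\cT(\xi)>t_1\}$. By \eqref{char},
\begin{equation}\label{level}
\frac{dx}{d\xi}=2c\,t_\xi>0\qquad\text{along }\{t=t_1\}.
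\end{equation}
At the left end of this interval, $x$ tends to $0$ if $t_1\le T$, and to the point of $\Gamma$ if $t_1>T$.

It follows that $(\xi,\zeta)\mapsto(t,x)$ is a diffeomorphism onto the region bounded by the line $t=0$, the segment $[0,T]\times\{0\}$, the curve $\Gamma$, and the incoming characteristic $\xi=\xi_0$. It defines a smooth solution of \eqref{euler} there, which is continuous up to the boundary of the region. By \eqref{slopes} and Lemma \ref{lem2}, this solution is locally Lipschitz up to $\Gamma\setminus\{(T,0)\}$.

\subsection{The Goursat problem behind $\Gamma$}
Behind $\Gamma$ we use the independent variables $\tau=-u$ and $z=2\al c$, and the unknown $f=t-T$. Let
$$G=\frac{f_\tau+\nu\tau f_z^2}{1+\nu\tau f_\tau},\qquad \Delta=\pl_z^2+\frac{2\beta}z\pl_z,\qquad \cP[f]=\pl_\tau(G)-\Delta f .$$
We show in Section 4.4 that solutions of $\cP[f]=0$ give solutions of \eqref{euler}. Written out,
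$$\cP[f]=af_{\tau\tau}+bf_{\tau z}-\Delta f+d,$$
where
$$a=\frac{1-\nu^2\tau^2f_z^2}{(1+\nu\tau f_\tau)^2},\qquad b=\frac{2\nu\tau f_z}{1+\nu\tau f_\tau},\qquad d=\frac{\nu(f_z^2-f_\tau^2)}{(1+\nu\tau f_\tau)^2}.$$

By \eqref{Gamma}, $\tau$ is a smooth parameter on $\Gamma$. Along $\Gamma$ we have $f=f_\Gamma(\tau)$ and $z=z_\Gamma(\tau)$, where
\begin{equation}\label{zG}
f_\Gamma=\frac{k\,\tau^n}{(2\al\chi_*)^n}+O(\tau^{n+1}),\qquad \lambda:=z_\Gamma'=1+\nu\tau f_\Gamma',\qquad z_\Gamma(0)=0 .
\end{equation}
If $f$ is any function with trace $f_\Gamma$, then $f_\Gamma'=f_\tau+\lambda f_z$. Therefore
\begin{equation}\label{null}
\lambda=\frac{1+\nu\tau f_\tau}{1-\nu\tau f_z},\qquad a\lambda^2-b\lambda-1=0\qquad\text{on }\Gamma .
\end{equation}
So $\Gamma$ is characteristic for every such $f$.

Define the polynomials $H_j(\tau,z)$ by
$$\sum_{j\ge0}H_j\,\omega^j=\big(1-\omega(\tau+z)\big)^{-\beta}\big(1-\omega(\tau-z)\big)^{-\beta}.$$
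They are even in $z$ and satisfy $(\pl_\tau^2-\Delta)H_j=0$. As a polynomial in $\tau+z$ and $\tau-z$, $H_j$ has all its $j+1$ coefficients positive.

\begin{prop}\label{goursat}
For some $\delta>0$, the problem
$$\cP[f]=0\quad\text{in }\mathcal W=\{0\le\tau\le\delta,\ |z|\le z_\Gamma(\tau)\},\qquad f(\tau,z_\Gamma(\tau))=f_\Gamma(\tau)$$
has a unique smooth solution which is even in $z$. Its Taylor series at the origin begins with $\kappa H_n$, where $\kappa>0$.
\end{prop}
{\bf Proof.} A function is called {\it flat} if all its derivatives vanish at the origin.

{\it Step 1: the vertex.} Consider the map
$$F\mapsto\big((\pl_\tau^2-\Delta)F,\ F(1,1)\big)$$
on homogeneous polynomials of degree $j$ which are even in $z$. Its target, the even homogeneous polynomials of degree $j-2$ times $\mathbb R$, has the same dimension. If $F=\sum_iF_i\tau^{j-2i}z^{2i}$ solves the wave equation, then
$$(2i+2)(2i+1+2\beta)F_{i+1}=(j-2i)(j-2i-1)F_i .$$
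So all $F_i$ have the sign of $F_0$, and $F(1,1)=0$ forces $F=0$. The map is therefore bijective.

Now let $f=\sum_{j\ge1}f^{(j)}$ be a formal series of even homogeneous polynomials. The part of $\cP[f]$ of degree $j-2$ is $(\pl_\tau^2-\Delta)f^{(j)}$ plus terms involving only $f^{(1)},\dots,f^{(j-1)}$. The part of the trace of degree $j$ is $f^{(j)}(\tau,\tau)$ plus such terms. Hence there is a unique formal solution. By \eqref{zG} it begins with $\kappa H_n$, $\kappa>0$. Borel's lemma gives a smooth even function $\hat f$ with this Taylor series. Both $\cP[\hat f]$ and the error in the trace are flat.

{\it Step 2: the characteristic.} Use the coordinates $(\tau,\varrho)$, where $\varrho=z-z_\Gamma(\tau)$. The principal part of $\cP$ becomes
$$a\,\pl_\tau^2+(b-2a\lambda)\,\pl_\tau\pl_\varrho+(a\lambda^2-b\lambda-1)\,\pl_\varrho^2 .$$
Put $f_j=\pl_\varrho^jf|_{\varrho=0}$, with $f_0=f_\Gamma$. On $\varrho=0$ the last coefficient vanishes by \eqref{null}, and $b-2a\lambda=-2+O(\tau)$. So the condition $\pl_\varrho^{j-1}\cP[f]|_{\varrho=0}=0$ is a first order ordinary differential equation for $f_j$, whose coefficients are determined by $f_0,\dots,f_{j-1}$. It is linear in $f_j$ for $j\ge3$.

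The only singular coefficients come from $2\beta/z$. They give a Lipschitz constant $O(1/\tau)$ in $f_j$, and negative powers of $\tau$ in front of the preceding functions. The functions $\hat f_j=\pl_\varrho^j\hat f|_{\varrho=0}$ satisfy these equations up to flat errors. Suppose that $f_i-\hat f_i$ is flat for $i<j$. Then $w_j=f_j-\hat f_j$ must solve
$$w_j'=\Phi_j(\tau,w_j),\qquad \Phi_j(\cdot,0)\text{ flat},\qquad |\pl_w\Phi_j|\le C_j/\tau .$$
For $j=1,2$, we solve this on a short interval by contraction in the norm $\sup\tau^{-L}|w|$, with $L>2C_j$. For $j\ge3$, we solve it on the same interval by variation of constants, integrating from $0$. In both cases
$$|w_j(\tau)|\le\int_0^\tau(\tau/\tau')^{C_j}|\Phi_j(\tau',0)|\,d\tau' .$$
Together with the equation, this shows that $w_j$ is flat.

Let $\psi$ be a smooth cutoff which equals $1$ near $0$, and put $w_0=f_\Gamma-\hat f_0$. If $\epsilon_j\downarrow0$ fast enough, the series
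$$\sum_{j\ge0}\psi\Big(\frac\varrho{\epsilon_j\tau}\Big)w_j(\tau)\frac{\varrho^j}{j!}\qquad(\tau>0)$$
converges in $C^\infty$ to a flat function supported in a narrow cone around $\Gamma$. Add this function and its reflection in $z$ to $\hat f$, and call the result $\bar f$. Then $\bar f$ has trace $f_\Gamma$, and $\cP[\bar f]$ vanishes to infinite order on $|z|=z_\Gamma(\tau)$. Therefore the function $R$, equal to $\cP[\bar f]$ for $|z|\le z_\Gamma(\tau)$ and to $0$ elsewhere, is smooth.

{\it Step 3: the correction.} Lemma \ref{cauchy} in the Appendix gives a smooth even function $v$ on $[0,\delta]\times[-1,1]$ with
$$\cP[\bar f+v]=\cP[\bar f]-R .$$
It vanishes to infinite order at $\tau=0$, and vanishes at $z=\pm1$. Outside $\mathcal W$ it satisfies
$$\bar av_{\tau\tau}+\bar bv_{\tau z}-\Delta v=O(|\nabla v|),$$
where $\bar a,\bar b$ are the coefficients of $\bar f$ and $\nabla=(\pl_\tau,\pl_z)$. Multiply by $z^{2\beta}v_\tau$ and integrate over $z_\Gamma<z<1$. By \eqref{null},
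$$\frac d{d\tau}\int_{z_\Gamma}^1(\bar av_\tau^2+v_z^2)z^{2\beta}dz+\frac{z_\Gamma^{2\beta}}\lambda(v_\tau+\lambda v_z)^2\Big|_\Gamma\le C\int_{z_\Gamma}^1|\nabla v|^2z^{2\beta}dz .$$
So $v=0$ for $z\ge z_\Gamma$, and $f=\bar f+v$ solves the problem.

The difference of two solutions vanishes on $\Gamma$. The same computation on $0<z<z_\Gamma$ then has no boundary term, and it gives uniqueness. $\Box$

\subsection{The physical vacuum boundary}
Let $f$ be given by Proposition \ref{goursat}. On $\mathcal W\cap\{z\ge0\}$ put $t=T+f$, $u=-\tau$ and $c=z/(2\al)$. Define $x$, with $x(0,0)=0$, by
\begin{equation}\label{theta}
dx=u\,dt+\vartheta,\qquad \vartheta=c\,(f_z\,d\tau+G\,dz).
\end{equation}
The exterior derivative of the right side is $c\,\cP[f]\,d\tau\wedge dz=0$. So $x$ is well defined, and it is smooth and even in $z$. From the definition of $G$ one checks that
$$d(c^{2\al}\vartheta)=0,\qquad du\wedge\vartheta-c\,dz\wedge dt=-\nu u\,dt\wedge\vartheta .$$
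Wherever $(t,x)$ are coordinates, these two identities are the equations of mass and momentum. Also
\begin{equation}\label{jac}
dt\wedge dx=c\,\frac{f_\tau^2-f_z^2}{1+\nu\tau f_\tau}\,d\tau\wedge dz .
\end{equation}

Since the coefficients of $H_n$ are positive and $z_\Gamma=\tau+O(\tau^2)$, for small $\delta$ we have
$$f_\tau\pm f_z\ge C^{-1}\tau^{n-1}\qquad\text{in }\mathcal W .$$
For small $t_1-T>0$, the level set $\{t=t_1\}$ is thus a graph over $z$ which joins the axis to $\Gamma$. By \eqref{jac}, $x$ increases strictly along it. On $\Gamma$, \eqref{null} and \eqref{theta} give $\vartheta=c\,dt$, that is, $dx=(u+c)dt$. By \eqref{Gamma}, the values of $t,x,u,c$ on $\Gamma$ therefore agree with those of the solution in front of $\Gamma$. We have obtained a solution in the region between $\Gamma$ and the image $x=X(t)$ of the axis.

Smooth even functions of $z$ are smooth functions of $h=\al c^2=z^2/(4\al)$ \cite{Wh}. As $dh=c\,dz$, \eqref{jac} shows that $(\tau,h)\mapsto(t,x)$ has a positive Jacobian for $\tau>0$, including on the axis. So $(u,c^2)$ is smooth up to $x=X(t)$ for $t>T$.

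On the axis $\vartheta=0$, so $X'=u=-\tau$. The momentum equation then gives
$$\al\,\pl_xc^2=-X''-\nu X'=\frac1{f_\tau(\tau,0)}+\nu\tau\in(0,\infty).$$
Since $f(\tau,0)=\kappa H_n(1,0)\tau^n+O(\tau^{n+1})$, this proves \eqref{onset}.

Join the two solutions along $\Gamma$, and put $\rho=0$ for $x\le X(t)$. The result is continuous and locally Lipschitz in the gas. It is a weak solution across $x=X(t)$, because $\rho$ vanishes there and $u$ is bounded. This proves (i).

\subsection{Necessity of the criterion}
Suppose that \eqref{crit} fails and $k\neq0$. We claim that $t_\xi t_\zeta$ has a zero in $\{0<\zeta\le\xi\le\xi_1\}$ for every small $\xi_1$.

If $k<0$, this holds because $t_\xi>0$ at $\zeta=\xi$, while $t_\xi\to\cT'(\xi)<0$ as $\zeta\to0$. Otherwise $k>0$, $\beta>1$ and $E>0$, and Lemma \ref{lem1} gives $c_\zeta\le-C^{-1}$ in $\cR$. If there were no zero, then $J>0$ and $I\ge I_0$. By \eqref{line} and \eqref{volt},
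$$J(\xi_1,\zeta)\le C\zeta^{\beta-1}-C^{-1}\int_{\zeta e^{s_1}}^{\xi_1}\xi^{\beta-1}\cT'(\xi)\,d\xi .$$
The right side is negative for small $\zeta$, a contradiction. This proves the claim.

Take a zero $(\xi',\zeta')$. In the compact triangle $\zeta'\le\zeta\le\xi\le\xi'$, choose a zero $(\xi_*,\zeta_*)$ with the least value of $s$. Then $t_\xi>0>t_\zeta$ in the triangle $\zeta_*\le\zeta\le\xi\le\xi_*$, except at its apex $(\xi_*,\zeta_*)$. By \eqref{level}, this triangle is mapped one-to-one onto a characteristic triangle in the $(t,x)$ plane. The image carries a solution with positive density, which is smooth away from the apex.

At the apex $c_\xi>0$, by \eqref{basic}. If $t_\zeta=0$ there, then $c_\zeta\ne0$, because by \eqref{transport} the pair $(J,Z)$ is a nonzero solution of a linear homogeneous system of ordinary differential equations in $\xi$. So by \eqref{slopes} the gradient blows up at the apex. As $\xi_1\to0$, the value of $s$ at the apex tends to infinity, and its image tends to $(T,0)$. This proves (ii).

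For small $\xi_1$, the triangle lies in any given neighborhood of $[0,T]\times\{0\}$. By uniqueness in the domain of dependence for Lipschitz solutions with positive density, a shock-free solution would agree with ours in the triangle. It would then have positive density and an unbounded gradient at the apex, which is impossible.

Finally let $k=0$. If zeros of $t_\xi t_\zeta$ occur for every $\xi_1$, we conclude as above. If not, a shock-free solution agrees with ours for all small $\xi$. Since $\cT\equiv T$, \eqref{Gamma} shows that all these incoming characteristics end at $(T,0)$. They arrive with different values $\xi\chi^\infty(\xi)$ of $c$, so $\rho$ is discontinuous at $(T,0)$. This completes the proof of Theorem \ref{thm2}. $\Box$

\section{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
For $t<T$, the particle flow $\eta(t,y)$ is smooth up to $y=0$. It satisfies $c=c_0(y)\eta_y^{-1/(2\al)}$ and
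$$\eta_{tt}+\nu\eta_t+2\al c_0c_0'\,\eta_y^{-\ga}-c_0^2\,\eta_y^{-\ga-1}\eta_{yy}=0 .$$
Expanding at $y=0$ shows that $\eta_y(t,0)=\ell(t)$ and $\eta_{yy}(t,0)=m(t)$.

Put $k_1=\cT'(0)$. To relate $k_1$ to $m$, we compute in two ways the derivative of
$$\Theta=\mu\,c^{-2\beta},\qquad \mu(t,x)=\int_0^xc^{2\al}dx' .$$
Since $d\mu=c^{2\beta}(t_\xi\,d\xi-t_\zeta\,d\zeta)$, we have $r\mu_r=c^{2\beta}(P+Q)$. Hence
$$r\Theta_r+2\beta(1+r\chi_r/\chi)\,\Theta=P+Q .$$
On $r=0$ this gives $\Theta=Q/\beta$ and $(2\beta+1)\Theta_r=P_r+Q_r-2\beta\Theta\chi_r/\chi$. Let $s\to\infty$, and use \eqref{limits}, \eqref{decay} and $P^\infty=r\cT'$. We find
$$\Theta_r\to\frac{k_1}{2\beta+1},\qquad t_r\to k_1,\qquad \frac{\Theta_s}{t_s}=-\frac{A-B}\chi\to-1 .$$
The $r$-derivative of $\Theta$ at fixed $t$ is $\Theta_r-t_r\Theta_s/t_s$. So it tends to $k_1(2\al+3)/(2\al+2)$.

On the other hand, $\mu$ is constant along particle paths, so
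$$\Theta=\Big(\frac1{2\beta\sigma}+O(y)\Big)\eta_y^{\beta/\al},$$
where the first factor is a smooth function of $y$ alone. At the boundary, $dy/dr=\chi\ell^{1/(2\al)}/\sigma$. The same derivative therefore equals $\chi\,\ell^{\ga-1}m/(2\al\sigma^2)+o(1)$. Thus $M$ exists, and
\begin{equation}\label{kM}
k_1=\frac{(\al+1)\,\chi_*}{\al(2\al+3)\,\sigma^2}\,M .
\end{equation}

The limit $M$ is linear in $(u_0''(0),c_0''(0))$. Let $m_1$ and $m_2$ be the solutions of \eqref{m} for the values $(1,0)$ and $(0,-1)$ of this pair. Both are positive and increasing on $(0,T)$. By \eqref{ellas}, for some $\varepsilon'>0$,
$$2(2\al+3)\sigma^2\ell^{-\ga-1}=\frac{\beta+1}{\beta^2(T-t)^2}\big(1+O((T-t)^{\varepsilon'})\big).$$
In the variable $-\log(T-t)$, the homogeneous equation is thus an integrable perturbation of one with constant coefficients and distinct exponents. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, it has solutions asymptotic to $(T-t)^{-1/\beta}$ and $(T-t)^{1+1/\beta}$. Since $m_1$ does not tend to zero and $\ell^{\ga-1}\asymp(T-t)^{1/\beta}$, we get $M_1>0$. By comparison, $m_2\ge\epsilon m_1$ on $[T/2,T)$ for some $\epsilon>0$. So $M_2>0$.

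Under the assumptions of (i), $n=1$ and $k=k_1>0$. By \eqref{zG} and \eqref{kM}, $f=\tau/g+O(\tau^2)$ with $g=2\al\chi_*/k$. This gives the statements on $X$ and $\pl_xc^2$.

On the level set $\{t=T\}$, $s\to\infty$ as $r\to0$, and $T-t(0,s)\sim kr$. By \eqref{limits} and \eqref{decay}, $Q\sim\beta kr$ there. Hence $P=Q+rt_r\sim(\beta+1)kr$. Now \eqref{level} gives $x\sim(\beta+1)\chi_*kr^2$, while $c\sim\chi_*r$. This proves the formula for $c^2(T,x)$.

If $M<0$, then $t_r<0$ in $\cR$, so $t(r,s)\le t(0,s)<T$ there. The blow-up points of Section 4.5 lie in $\cR$, and that part of the argument did not use $E$. This proves (ii). $\Box$

\medskip
{\bf Proof of Corollary \ref{cor}.} In the variables $(u,c)$, system \eqref{euler} is symmetric hyperbolic, also where $c=0$ \cite{MUK}. So local existence, continuous dependence and finite propagation speed are available for smooth $(u,c)$ \cite{Kato}.

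Take any solution as in Theorem \ref{thm3}(i). It is smooth near $\{T\}\times[x_0,3x_0]$ for some small $x_0>0$. For $t_1<T$ close to $T$, take its state at time $t_1$ on $[0,3x_0]$. Extend this state to $[0,1]$ so that $c$ is positive inside, vanishes linearly at $x=1$, and all derivatives on $[x_0,1]$ are bounded uniformly in $t_1$. Use the result as data at time $t_1$.

Near $x=0$, this changes $\ell$ by a positive factor and $\cT$ by a smooth change of parameter. So the hypotheses of Theorem \ref{thm3}(i) still hold. The life span of the solution in $x\ge2x_0$ is bounded below independently of $t_1$. If $T-t_1$ is small enough, the new solution is therefore smooth on the closed gas region for $t\le T$, except at $(T,0)$. We take these data as reference data.

The conditions $M>0$ and $E<0$ are open. The constants in Sections 3, 4.1 and 4.2 can be chosen uniformly for nearby data, after the normalization $u_0(0)=0$. Hence there are $x_2,\delta_2>0$ with the following property. For all nearby data, Section 4.2 gives the solution in front of $\Gamma$ for $t\le T+\delta_2$ and $x\le3x_2$, and $\Gamma$ stays in $x<x_2$.

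Decrease $\delta_2$ so that the reference solution is smooth for $|t-T|\le\delta_2$ and $x\ge x_2$, and so that characteristics move less than $x_2/2$ during this time. Apply continuous dependence first on $t\le T-\delta_2$, and then in the domain of determinacy of $x\ge x_2$. For nearby data this gives a smooth solution in $x\ge2x_2$ up to time $T+\delta_2$. The two pieces agree where they overlap, and the perturbed waiting time is less than $T+\delta_2$. Sections 4.3 and 4.4 complete the solution behind $\Gamma$. $\Box$

\section{Appendix}
{\bf Proof of \eqref{ellas}.} The function $e^{\nu t}\ell'$ is decreasing, so $\ell$ is bounded above if $\nu>0$. If $\nu=0$, our assumption gives $\ell'(0)\le0$ or $\mathcal E(0)<0$, and $\ell$ is again bounded above. Hence $(\ell'+\nu\ell)'\le-C^{-1}$ while $\ell>0$. So $\ell$ reaches zero at a finite time $T$, and $\ell'<0$ near $T$.

From $\mathcal E\le\mathcal E(0)$ we get $|\ell'|\le C\ell^{(1-\ga)/2}$. Near $T$ it follows that
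$$|\mathcal E|\le C+\nu\int_0^t\ell'^2\le C+C\int_{\ell(t)}^1\lambda^{\frac{1-\ga}2}d\lambda .$$
The right side is bounded if $\ga<3$, and it is $O(\ell^{1-\ga+\varepsilon})$ for every $\ga>1$. This gives the finiteness of $E$ and the first part of \eqref{ellas}. The second part follows by integration. $\Box$

\begin{lem}\label{cauchy}
Let $\bar f$ and $R$ be smooth on $[0,\delta_0]\times[-1,1]$ and even in $z$, with $R$ vanishing to infinite order at $\tau=0$. Let $\mathcal S$ be the class of smooth even functions on $[0,\delta]\times[-1,1]$ which vanish to infinite order at $\tau=0$ and vanish at $z=\pm1$. For small $\delta$ there is $v\in\mathcal S$ with $\cP[\bar f+v]=\cP[\bar f]-R$.
\end{lem}
{\bf Proof.} We look for a fixed point of the map $w\mapsto v$ defined by
\begin{equation}\label{lin}
\Delta v=\mathsf H:=a[w]v_{\tau\tau}+b[w]v_{\tau z}-F[w].
\end{equation}
Here $a[w],b[w],d[w]$ are the coefficients of $\cP$ at $\bar f+w$, and
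$$F[w]=-R-(a[w]-a[0])\bar f_{\tau\tau}-(b[w]-b[0])\bar f_{\tau z}-(d[w]-d[0]).$$
For even $w$, the functions $a[w]$ and $F[w]$ are even and $b[w]$ is odd.

Let $|\cdot|_{j,z}$ be the norm of $H^j(0,\delta)$ in $\tau$ at fixed $z$, and put
$$\|v\|_j^2=\int_0^1|v|_{j,z}^2\,z^{2\beta}dz,\qquad [v]=\sup\big(|\nabla v|+|\nabla v_\tau|+|v_z/z|+|v_{zz}|\big).$$
We assume $w\in\mathcal S$ and $[w]\le1$. For small $\delta$, we then have $a\ge1/2$, and $a_\tau$, $b_z$, $b/z$ are bounded. Functions in $\mathcal S$ extend by zero to $\tau<0$. So Moser's product and composition inequalities in $\tau$ hold uniformly in $\delta$ and $z$, and $|v|_{j,z}\le C\delta|v|_{j+1,z}$.

{\it Step 1: energy estimates.} Apply $\pl_\tau^i$ to \eqref{lin} for $i\le j$, multiply by $z^{2\beta}\pl_\tau^{i+1}v$, and integrate. After an integration by parts in $z$, the mixed term contributes only the bounded factor $b_z+2\beta b/z$. Let $D_j(v;\tau)$ denote $\|\nabla v\|_j^2$ computed on $(0,\tau)$. Estimating the commutators by Moser's inequalities, we obtain
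\begin{equation}\label{energy}
\frac d{d\tau}D_j(v;\tau)\le C_j\Big(D_j(v;\tau)+(1+[v]^2)\big(1+D_j(w;\tau)\big)\Big).
\end{equation}

{\it Step 2: elliptic estimates.} Equation \eqref{lin} gives
\begin{equation}\label{hardy}
v_z=z\int_0^1\omega^{2\beta}\,\mathsf H(\tau,\omega z)\,d\omega,\qquad v=-\int_z^1v_z,\qquad v_{zz}=\mathsf H-\frac{2\beta}zv_z .
\end{equation}
Moser's inequalities give
\begin{equation}\label{H}
|\mathsf H|_{j,z}\le C_j\Big(|\nabla v|_{j+1,z}+(1+[v])\big(1+|\nabla w|_{j,z}\big)\Big).
\end{equation}
From \eqref{hardy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{start}
|\nabla v|_{j-1,z}\le Cz^{-\al}\|\mathsf H\|_j .
\end{equation}
Again from \eqref{hardy}, for $0\le e\le\al$,
\begin{equation}\label{step}
\sup_z z^{\max\{e-1,0\}}|\nabla v|_{j-1,z}\le C\sup_z z^{e}|\mathsf H|_{j,z}.
\end{equation}
So each use of \eqref{H} and \eqref{step} gains one power of $z$ and costs two $\tau$-derivatives. After $N=\lceil\al\rceil$ steps, no weight is left.

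{\it Step 3: the linear problem.} For fixed $w\in\mathcal S$ the coefficients are smooth. Galerkin's method, based on the energy identities of Step 1, gives a solution of \eqref{lin} with zero data at $\tau=0$ and $z=1$. All its $\tau$-derivatives lie in the energy space and vanish at $\tau=0$, and it satisfies the natural boundary condition $z^{2\beta}v_z\to0$ at $z=0$. Hence \eqref{hardy} holds. By \eqref{start} and \eqref{step}, all $\pl_\tau^j\nabla v$ are bounded. Extend $v$ evenly. If all its $\tau$-derivatives are $C^{i+1}$ in $z$, then those of $\mathsf H$ are $C^i$, and by \eqref{hardy} those of $v$ are $C^{i+2}$. Thus $v\in\mathcal S$.

{\it Step 4: iteration.} Let $L=3N+7$ and
$$\mathcal N(v)=\|\nabla v\|_L+\sum_{i=0}^N\sup_zz^{\max\{\al-i,0\}}|\nabla v|_{L-3-3i,z}.$$
Suppose $\mathcal N(w)+[w]\le1$. By \eqref{energy}, $\|\nabla v\|_L\le C\delta^{1/2}(1+[v])$. Apply \eqref{H}--\eqref{step} successively, giving up one further $\tau$-derivative at each step to gain a factor $\delta$. This yields
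$$\mathcal N(v)\le C\delta^{1/2}(1+[v]).$$
The last term of $\mathcal N(v)$ controls $\sup(|\nabla v|+|\nabla v_\tau|)$. Also $|F[w]|\le|R|+C|\nabla w|\le C\delta$. So \eqref{hardy} gives $[v]\le C\mathcal N(v)+C\delta$. For small $\delta$, we conclude that $\mathcal N(v)+[v]\le1$.

On this set, the energy estimate with $j=0$ for differences shows that $w\mapsto v$ is a contraction in $\|\nabla\cdot\|_0$. So the iterates starting from $0$ converge. For every $j$, \eqref{energy} bounds $D_j$ of all the iterates by a fixed exponential function of $\tau$. Steps 2 and 3 then bound all their derivatives uniformly. The limit therefore belongs to $\mathcal S$ and solves the equation. $\Box$

\end{document}
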